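\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}

\title{The sphere complex of unlinked $S^2$'s in $S^4$ is disconnected}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent\textbf{Abstract.} For every $n\geq 2$, the unlink of $n$ $2$-spheres in $S^4$ has infinitely many homotopic splitting spheres, no two of which are joined by a sequence of successively disjoint splitting spheres. The same holds for essential $3$-spheres in a large class of reducible $4$-manifolds. Thus Hatcher's contractibility theorem for sphere complexes fails in dimension $4$, smoothly and topologically. We also show that the mapping class group of $\#_nS^1\times S^3$ is not generated by reducible classes, and that its first homology does not stabilize.

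\section{Introduction}

\noindent Our subject is the way the essential $3$-spheres of a $4$-manifold fit together.

\begin{defn}
Let $M$ be a compact connected oriented $4$-manifold. A \textit{sphere} is a locally flat $S^3$ in the interior of $M$. It is \textit{essential} if it is non-separating, or if it cuts $M$ into two pieces neither of which is simply connected. The \textit{sphere complex} has a vertex for each isotopy class of essential spheres, and a simplex for each finite set of classes with disjoint representatives. Two essential spheres are \textit{joined} if they lie in the same component of this complex.
\end{defn}

\noindent In the exterior of the $n$-component unlink $U_n$ of $2$-spheres in $S^4$, the essential spheres are the \textit{splitting spheres}: those with link components on both sides.

In dimension $3$, surgery along innermost disks joins any two essential $2$-spheres, and Hatcher \cite{Ha} proved that the sphere complex of $\#_nS^1\times S^2$ is contractible. Such connectivity statements underlie the study of diffeomorphisms of reducible $3$-manifolds, including homological stability \cite{HW} and the description of their moduli spaces \cite{BBS}.

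In dimension $4$, Hughes, Kim and Miller \cite{HKM} found non-isotopic splitting spheres for unlinks of higher genus, and Tatsuoka \cite{Ta} found infinitely many for $U_2$. Kim, Nahm and Tatsuoka \cite{KNT1,KNT2} gave a second proof and treated the other genera. They and Niu \cite{N1} also constructed Brunnian systems of spanning $3$-balls. (We recall, but have not consulted, an extension of Tatsuoka's theorem to knotted $2$-spheres by Lin, Xie and Zhang.) These results produce new vertices. For $n\geq 3$, however, there are infinitely many vertices even in dimension $3$, and what the $3$-dimensional theory needs is that they are joined. We show that this fails.

\begin{theorem}\label{unlink}
Let $n\geq 2$ and let $\Sigma$ be a smooth splitting sphere for $U_n$. There are smooth splitting spheres $\Sigma_m$, $m\in\Z$, no two of which are joined. Each $\Sigma_m$ is homotopic to $\Sigma$, and becomes smoothly isotopic to $\Sigma$ when any one component of $U_n$ is erased.
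\end{theorem}

\noindent The phenomenon is not special to unlinks.

\begin{theorem}\label{general}
Let $M$ be a smooth compact connected oriented $4$-manifold. Suppose that the universal cover of its interior embeds topologically in $S^4$, and that $\pi_1(M)$ has no element of order $2$. Then every smooth essential sphere in $M$ is homotopic to infinitely many smooth essential spheres, no two of which are joined.
\end{theorem}

\noindent The hypotheses hold for $S^1\times S^3$, for $S^1\times B^3$ and for closed nonpositively curved manifolds. They pass to connected sums, because a punctured copy of one universal cover can be placed in each ball removed from the other.

Call a mapping class \textit{reducible} if it preserves the isotopy class of an essential sphere. Reducible classes generate the mapping class group of $\#_nS^1\times S^2$. Let $M_n=\#_nS^1\times S^3$, and let $M_n^\circ$ be $M_n$ minus an open ball.

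\begin{theorem}\label{mcg}
For $n\geq 2$ there is a homomorphism from $\pi_0\Homeo^+(M_n)$ to an abelian group which vanishes on every reducible class, and under which the diffeomorphisms homotopic to the identity have image of infinite rank. In particular, the stabilization map
\[
H_1(\pi_0\Diff_\partial(M_{n-1}^\circ))\longrightarrow H_1(\pi_0\Diff_\partial(M_n^\circ))
\]
has cokernel of infinite rank for every $n\geq 2$. The same is true for homeomorphisms.
\end{theorem}

\begin{remark}
The complex of smooth spheres up to smooth isotopy maps to the sphere complex, so it too has infinitely many components. Since our invariants are topological, they do not decide whether topologically isotopic splitting spheres for $U_n$ are smoothly isotopic. Nor do they bear on the smooth Schoenflies conjecture.
\end{remark}

\noindent The idea is to choose $w\in\pi_1(M)$ which must cross \textit{every} essential sphere. The cover with fundamental group $\langle w\rangle$ embeds in $S^1\times S^3$, and every essential sphere lifts to a non-separating sphere there. Disjoint non-separating spheres in $S^1\times S^3$ are knotted in the same way. Passing from splitting spheres to $S^1\times S^3$ is an idea of \cite{KNT1}, where the double branched cover of $U_2$ is used. Implanting a diffeomorphism along a loop and detecting it in a compactified cover is the method of Budney--Gabai \cite{BG2} for hyperbolic manifolds.

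The source of knotting is the following theorem of Budney and Gabai; see also \cite[Theorem 2.1]{N2}.

\begin{theorem}[\cite{BG1,BG2}]\label{BG}
The barbell diffeomorphisms $\delta_k$, $k\geq 4$, are linearly independent in the abelian group $\Gamma=\pi_0\Homeo_\partial(S^1\times B^3)$.
\end{theorem}

\noindent We need only a little about $\delta_k$ (see \cite{BG1,Ko}). It is supported near a \textit{barbell}: two disjoint $2$-spheres, the cuffs, joined by an arc, the bar. The cuffs bound disjoint $3$-balls, and the bar crosses the interior of each ball once. Following the bar from a cuff to its crossing with that cuff's ball, and closing up inside the ball, gives a loop. Up to sign, these two loops have winding numbers $k-1$ and $k-2$.

\smallskip
\noindent\textbf{Conventions.} Isotopies are topological unless called smooth, and homeomorphisms of $4$-manifolds preserve orientation. We write
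\[
Z=S^1\times S^3=V\cup N,\qquad V=S^1\times D_+,\qquad N=S^1\times D_-,\qquad S_\theta=\{\theta\}\times S^3,
\]
where $D_\pm$ are hemispheres. We identify $V$ with $S^1\times B^3$, and extend elements of $\Homeo_\partial(V)$ to $Z$ by the identity. We use the Alexander trick, Brown's Schoenflies and collaring theorems, and the disk theorem: two equally oriented locally flat embeddings of $B^4$ in a connected oriented $4$-manifold are ambient isotopic. The last follows from Quinn's annulus theorem; see \cite{FQ}.

\section{Spheres in $S^1\times S^3$}

\noindent Let $P\subset\Gamma$ consist of the classes of those diffeomorphisms of $V$ whose extensions to $Z$ are smoothly isotopic to the identity.

\begin{prop}\label{kappa}
There is a function $\kappa$ from non-separating spheres in $Z$ to $\Gamma/P$ with the following properties.
\begin{enumerate}
\item[(a)] It takes equal values on disjoint spheres, and is constant on continuous families of spheres.
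\item[(b)] $\kappa(f(\Sigma))=[f]+\kappa(\Sigma)$ for $f\in\Homeo_\partial(V)$.
\item[(c)] If a homeomorphism $h$ of $Z$ acts trivially on $\pi_1(Z)$ and on spin structures, then $\kappa(h(\Sigma))-\kappa(\Sigma)$ does not depend on $\Sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
\textit{Balls.} Let $B\subset V$ be a proper locally flat $3$-ball with the same boundary as $B_\theta=\{\theta\}\times D_+$, and suppose that near its boundary $B$ is smooth and transverse to $\partial V$. The region between consecutive lifts of $B$ to $\R\times B^3\subset\R^4$ is bounded by a locally flat $3$-sphere. So $V$ cut along $B$ is a $4$-ball. Coning twice gives $f\in\Homeo_\partial(V)$ with $f(B_\theta)=B$. A homeomorphism preserving $B_\theta$ is trivial in $\Gamma$, by the Alexander trick on $B_\theta$ and then on its complement. Hence $[B]=[f]\in\Gamma$ is well defined.

If $B$ and $B'$ are disjoint, then $[B]=[B']$. To see this, apply $f^{-1}$ so that $B=B_\theta$. Then $B'$ divides the cut-open $4$-ball into two $4$-balls. It is therefore the image of some $B_{\theta'}$ under a homeomorphism fixing $B_\theta\cup\partial V$, and $[B']=0$.

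\textit{Pointed spheres.} A \textit{tube} is a smooth embedding $\nu\colon N\to Z$ smoothly isotopic to the inclusion. An embedded circle homotopic to the core of $N$ is isotopic to it. Exactly one of its two framings, singled out by a spin structure on $Z$, gives a tube.

A \textit{pointed sphere} $(\Sigma,p)$ is a non-separating sphere which is a smooth submanifold near $p\in\Sigma$. A tube is \textit{adapted} to it if it meets $\Sigma$ in a single fiber $\nu(\{\theta\}\times D_-)$, centered at $p$, near which $\Sigma$ is smooth. Adapted tubes exist: thicken a circle which crosses $\Sigma$ only at $p$. Choose a diffeomorphism $g$ of $Z$, smoothly isotopic to the identity, such that $g\nu$ is the inclusion, and put
\[
\kappa(\Sigma,p)=[\,g(\Sigma)\cap V\,]\in\Gamma/P.
\]
This does not depend on $g$, by the definition of $P$.

It does not depend on $\nu$ either. Conjugation by a rotation of $S^1$ acts trivially on $\Gamma$, so we may fix $\theta$. Given two adapted tubes, shrink them and make their cores agree near $p$. The remaining arcs lie in $Z\setminus\Sigma$, which is simply connected by van Kampen's theorem. They are thus homotopic, and hence smoothly isotopic, rel ends. The framings agree up to homotopy, so the tubes are isotopic through adapted tubes. This isotopy meets $\Sigma$ only where $\Sigma$ is smooth. It extends to a smooth ambient isotopy preserving $\Sigma$, which we absorb into $g$.

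Let $(\Sigma,p)$ and $(\Sigma',p')$ be disjoint. Then $\Sigma'$ separates the two ends of $Z\setminus\Sigma$, so one tube is adapted to both. The resulting balls are disjoint, and $\kappa(\Sigma,p)=\kappa(\Sigma',p')$.

\textit{General spheres.} Every open collar $S^3\times(0,1)$ beside a non-separating sphere $\Sigma$ contains a pointed sphere isotopic to $\Sigma$. Indeed, the disk theorem, applied in the collar, makes a small ball centered on the middle sphere smoothly embedded. Define $\kappa(\Sigma)=\kappa(\Sigma',p')$ for any pointed sphere disjoint from $\Sigma$. Two choices are both disjoint from a third one in a thin collar of $\Sigma$, so this is well defined.

One choice serves for two disjoint spheres, and one choice serves for all spheres close to $\Sigma$. This proves (a). Taking $f$ to be the identity near $\partial V$ and $\nu$ to be the inclusion gives $\kappa(f(S_1))=[f]$. The construction also shows that every non-separating sphere is ambient isotopic to some $f(S_1)$. Together these facts give (b).

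For (c), it suffices by (b) to isotope $h$ into $\Homeo_\partial(V)$. Elements of $\Homeo_\partial(V)$ satisfy the hypothesis of (c), since they fix $N$. After an isotopy and composition with one of them, $h(S_1)=S_1$. Since $h$ preserves the orientation and the sides of $S_1$, a further isotopy makes it the identity there. By Orson--Powell \cite{OP}, $\pi_0\Homeo_\partial(I\times S^3)$ has order $2$ and is generated by the Dehn twist. That twist exchanges the two spin structures on $Z$, so $h$ is now isotopic to the identity.
\end{proof}

\noindent We must check that dividing by $P$ leaves enough of $\Gamma$. We deduce this from Theorem \ref{BG} using operators modeled on the Frobenius and Verschiebung maps of Nil-groups. The description of loops of circles below goes back to Dax; compare \cite{BG1}.

\begin{prop}\label{rank}
There are $\eta_1,\eta_2,\ldots\in\Diff_\partial(V)$ whose classes in $\Gamma/P$ are linearly independent.
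\end{prop}

\begin{proof}
Let $F_r\colon\Gamma\to\Gamma$ lift a homeomorphism, rel boundary, to the $r$-fold cover of $V$. Put $T_r=F_r/r$ on $\Gamma\otimes\Q$. Call a sequence $(y_j)_{j\geq1}$ in $\Gamma\otimes\Q$ a \textit{string} if $T_ry_j=y_{j/r}$ when $r\mid j$, and $T_ry_j=0$ otherwise.

\textit{Step 1: $P\otimes\Q$ is spanned by one string.} The group $P$ consists of the monodromies of loops of tubes. The space of framings of a circle has fundamental group $\Z/2$, and the generator extends to a loop of rotations of $S^3$. So the monodromy depends only on the loop of cores. Every loop of cores lifts to a loop of tubes. As $\Gamma$ is abelian, $P$ is the image of a homomorphism $H_1(\mathcal E)\to\Gamma$, where $\mathcal E$ is the space of embeddings $S^1\to Z$ homotopic to the core of $N$.

Since $\pi_2(Z)=0$, the corresponding component of $\operatorname{Map}(S^1,Z)$ has fundamental group $\Z$. It is generated by rotating $Z$, which has trivial monodromy. A loop in $\mathcal E$ which is null-homotopic among maps bounds a generic disk of maps. All of these are embeddings, except for finitely many immersions with one double point. So the loop is homologous to a signed sum of small meridians around such immersions.

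The two lobes of such an immersion have winding numbers $j$ and $1-j$, for a unique $j\geq1$, its \textit{type}. Order the preimages $s_1,s_2$ of the double point so that the lobe from $s_1$ to $s_2$ has winding number $j$. This ordering and the orientation of $Z$ orient the meridian. Any two immersions of type $j$ are connected through such immersions, because homotopic embeddings of a figure eight in a $4$-manifold are isotopic. Their meridians therefore have the same monodromy $p_j$, and the $p_j$ generate $P$. For $j=1$ we can use a small kink in the core of $N$. The monodromy is then supported in a $4$-ball $I\times D_+$, so $p_1=0$.

Lift an immersion $\R/\Z\to Z$ of type $j$, with $s_1<s_2<s_1+1$, to a map from $\R/r\Z$ to the $r$-fold cover. The lift identifies $s_1$ with $s_2+i$, where $0\leq i<r$ and $r\mid j+i$. The lobe between these points has winding number $(j+i)/r=\lceil j/r\rceil$. The double points of the lift are the $r$ translates of this one, and their signs are inherited from below. Hence $F_rp_j=r\,p_{\lceil j/r\rceil}$. It follows that $q_j=p_{j+1}-p_j$ is a string spanning $P\otimes\Q$.

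\textit{Step 2: there are infinitely many independent strings.} First, $F_r\delta_k=0$ for $r\geq2$. The lift of $\delta_k$ is a product of $r$ maps, one for each lifted barbell. As $r$ cannot divide both $k-1$ and $k-2$, each lifted barbell has a cuff whose ball is not crossed by its own bar. Shrink that ball and pull it back along the bar. The barbell now lies in a neighborhood of the other ball, which is a $4$-ball, and the Alexander trick applies.

For small $\epsilon$, embed $V$ in itself by $(z,x)\mapsto(z^j,z/2+\epsilon x)$, where $z\in S^1\subset\mathbb C\subset\R^3$. Let $\delta_{k,j}$ be $\delta_k$ implanted along this embedding, so that $\delta_{k,1}=\delta_k$ in $\Gamma$. In the $r$-fold cover, each component of the preimage of the embedded copy of $V$ covers it with degree $d=r/\gcd(r,j)$, and carries $F_d\delta_k$. This vanishes unless $r\mid j$. If $r\mid j$, there are $r$ components, each a rotated copy of the embedding for $j/r$. So $(\delta_{k,j})_{j\geq 1}$ is a string.

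The $\delta_{k,j}$ are linearly independent. Given a nontrivial relation, let $j$ be the largest second index occurring in it. Applying $T_j$ yields a nontrivial relation among the $\delta_k$, contrary to Theorem \ref{BG}.

\textit{Step 3.} Choose linear functionals $\lambda_k$ on $\Gamma\otimes\Q$ with $\lambda_k(\delta_{k,1})=1$ which vanish on all other $\delta_{l,j}$. Put $a_k(j)=\lambda_k(q_j)$. If all these numbers are zero, then the $\delta_k$ are independent modulo $P$ and we are done.

Otherwise fix $l,j$ with $a_l(j)\neq0$. For $k\neq l$ define
\[
\psi_k=\sum_{r\geq1}\bigl(a_l(r)\lambda_k-a_k(r)\lambda_l\bigr)\circ T_r .
\]
The sum is finite on each element in the span of our strings. For every $i$,
\[
\psi_k(q_i)=\sum_{rs=i}\bigl(a_l(r)a_k(s)-a_k(r)a_l(s)\bigr)=0,
\]
so $\psi_k$ vanishes on $P$. For $k'\neq l$, the value $\psi_k(\delta_{k',j})$ is $a_l(j)$ if $k'=k$ and is $0$ otherwise. Thus the $\delta_{k,j}$ with $k\neq l$ are independent modulo $P$.
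\end{proof}

\section{Proof of Theorems \ref{unlink} and \ref{general}}

\noindent Call a nontrivial element of a group \textit{filling} if it lies in no proper free factor.

\begin{lemma}\label{filling}
If a free factor $H$ of a group $\pi$ contains a nontrivial commutator $[g,h]$, then it contains $g$ and $h$. Every nontrivial finitely generated group has a filling element.
\end{lemma}

\begin{proof}
Let $J=\langle g,h\rangle$. By Kurosh's theorem $J=(J\cap H)*J'$. If $J'\neq1$, then $J\cap H$ is cyclic by Grushko's theorem. The retraction $J\to J\cap H$ would then both fix and kill $[g,h]$. So $J\subset H$.

For the second claim, let $\rho(g)$ be the least rank of a free factor containing $g$, and choose $g\neq1$ with $\rho(g)$ maximal. Suppose $g$ is not filling. Then $\pi=H*H'$, with $g\in H$ and $H'\neq1$. Take $1\neq h\in H'$, so that $[g,h]\neq1$. Any free factor $G$ containing $[g,h]$ contains $g$ and $h$. Then $G\cap H$ is a proper free factor of $G$ containing $g$, so $G$ has rank greater than $\rho(g)$. Hence $\rho([g,h])>\rho(g)$, a contradiction.
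\end{proof}

\noindent Let $M$ be as in Theorem \ref{general}, let $\widetilde M$ be the universal cover of its interior, and let $\pi=\pi_1(M)$. For $w\in\pi$ put $M_w=\widetilde M/\langle w\rangle$.

The lifts to $\widetilde M$ of an essential sphere $\Sigma$ are the edges of a tree. The group $\pi$ acts on it with trivial edge stabilizers, and the vertex stabilizers are proper free factors. A filling element $w$ therefore translates along an axis. The edges of the axis give non-separating lifts $\widehat\Sigma\subset M_w$ of $\Sigma$. Given an open embedding $e\colon M_w\to Z$, define
\[
\kappa_w(\Sigma)=\kappa(e(\widehat\Sigma))\in\Gamma/P.
\]
Distinct lifts are disjoint, so the choice of $\widehat\Sigma$ does not matter. Disjoint spheres have disjoint lifts, and isotopies lift. So Proposition \ref{kappa}(a) shows that \textit{$\kappa_w$ is constant on each component of the sphere complex.}

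To compute $\kappa_w$ we use the following observation. Let $\varphi$ be the diffeomorphism of $M$ obtained by implanting $\eta\in\Diff_\partial(V)$ along an embedding $\iota\colon V\to\operatorname{int}M$. In any cover, $\varphi$ has a lift $\widehat\varphi$ supported in the preimage of $\iota(V)$. Let $\varphi_0$ agree with $\widehat\varphi$ on the compact components of that preimage, and be the identity elsewhere.

\begin{lemma}\label{lines}
For every sphere $\widehat\Sigma$ in the cover, $\widehat\varphi(\widehat\Sigma)$ is isotopic to $\varphi_0(\widehat\Sigma)$.
\end{lemma}

\begin{proof}
The sphere meets finitely many noncompact components $\R\times B^3$, each inside some $[-a,a]\times B^3$. For large $b$, the image of this block lies in $(-b,b)\times B^3$. Its complement in $[-b,b]\times B^3$ has closure two $4$-balls, by the Schoenflies theorem. By coning, $\widehat\varphi$ agrees on the block with a homeomorphism of $[-b,b]\times B^3$ fixing the boundary. The Alexander trick isotopes that homeomorphism to the identity.
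\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $\Sigma$ be a smooth essential sphere and let $w$ be filling. The stabilizer of the axis of $w$ in the tree of $\Sigma$ acts faithfully on that axis. Having no element of order $2$, it is infinite cyclic. Replace $w$ by a generator, which is again filling. If $gw^ig^{-1}=w^j$ with $i,j\neq0$, then $g$ preserves the axis, so $g\in\langle w\rangle$. Consequently the preimage in $M_w$ of a circle representing $w$ has exactly one compact component, and it has degree one.

Choose a path in $\widetilde M$ from a point $x$ to $wx$ which crosses, once each, just the lifts of $\Sigma$ in one period of the axis. Project it to $M$, perturb it to an embedded circle, and thicken it to an orientation-preserving embedding $\iota\colon V\to M$ meeting $\Sigma$ in fibers. The closed lift $\iota_0\colon V\to M_w$ meets a non-separating lift $\widehat\Sigma$ in exactly one fiber.

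We now construct $e$. Cutting $M_w$ along $\widehat\Sigma$ gives the region of $\widetilde M$ between two lifts $\widetilde\Sigma$ and $w\widetilde\Sigma$. Regard $\widetilde M$ as an open subset of $S^4$, and let $A\subset S^4$ be the compact region between these two spheres. Gluing the boundary components of $A$ by $w$ gives a closed manifold $Z'$ containing $M_w$ as an open set.

In $A$, the set $\iota_0(V)$ appears as a $1$-handle joining the two boundary spheres. The closure of its complement is bounded by a locally flat $3$-sphere, made of two $3$-balls and $I\times S^2$, and so it is a $4$-ball. Coning twice extends $\iota_0^{-1}\colon\iota_0(V)\to V$ to a homeomorphism $Z'\to Z$. Let $e$ be its restriction to $M_w$.

Let $\varphi_\eta$ be $\eta$ implanted along $\iota$. Lemma \ref{lines} and Proposition \ref{kappa}(b) give
\begin{equation}\label{shift}
\kappa_w(\varphi_\eta(\Sigma))=\kappa\bigl(\eta(e(\widehat\Sigma))\bigr)=[\eta]+\kappa_w(\Sigma).
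\end{equation}
Put $\Sigma_m=\varphi_{\eta_1}^m(\Sigma)$, with $\eta_1$ from Proposition \ref{rank}. The values $\kappa_w(\Sigma_m)$ are distinct, so no two $\Sigma_m$ are joined. Finally, the straight-line homotopy in $\R\times B^3$ shows that every element of $\Diff_\partial(V)$ is homotopic to the identity rel boundary. So each $\Sigma_m$ is homotopic to $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unlink}]
The exterior of $U_n$ is $\#_nS^1\times B^3$, whose fundamental group is free on meridians $x_1,\dots,x_n$. By Lemma \ref{filling}, the element $[x_1,[x_2,\dots,[x_{n-1},x_n]\cdots]]$ is filling. Start the preceding proof with it, so that $w$ is one of its roots.

Erasing a component kills some $x_i$. It therefore kills the commutator, and also $w$, as the quotient is torsion-free. The core of $\iota$ becomes null-homotopic, so $\iota(V)$ lies in a smooth $4$-ball in the new exterior. Moving this ball off $\Sigma$ smoothly isotopes $\varphi_{\eta_1}^m$ to a diffeomorphism which fixes $\Sigma$.
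\end{proof}

\section{Proof of Theorem \ref{mcg}}

\noindent We will add up the invariants $\kappa_u$ as $u$ runs over an orbit of the automorphism group of the free group $F=\langle x_1,\dots,x_n\rangle$. The next lemma provides an orbit for which the terms cannot cancel. Its proof follows the strict minimality argument of \cite{KSS}.

\begin{lemma}\label{word}
For $n\geq2$ there is a filling $w\in F$ which is not a proper power, is trivial in $H_1(F;\Z/2)$, and is not carried to $w^{-1}$ by any automorphism.
\end{lemma}

\begin{proof}
The Whitehead graph of a cyclic word has the $2n$ letters as vertices, and an edge from $a$ to $b^{-1}$ for each subword $ab$. We use the following results of Whitehead \cite{Wh}; see also \cite[I.4]{LS}.
\begin{itemize}
\item If the word is not filling, its graph is disconnected or has a cut vertex.
\item The Whitehead automorphisms are the signed permutations of the $x_i$ and certain maps $(A,a)$, where $A$ is a set of letters containing $a$ but not $a^{-1}$. The map $(A,a)$ changes the length by the number of edges leaving $A$ minus the degree of $a$. It is inner if $|A|$ is $1$ or $2n-1$.
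\item A word which no Whitehead automorphism shortens is shortest in its orbit. Two shortest words in an orbit are related by a sequence of Whitehead automorphisms which preserve the length.
\end{itemize}
Let $v$ be a cyclic word containing each reduced two-letter word exactly once. Such a word is an Euler circuit in the directed graph with an edge $a\to b$ for each $b\neq a^{-1}$. Cut $v$ in the middle of $x_2x_2$, and put $w=v^Lx_1^4x_2^6x_1^8$ for large $L$. All letters occur equally often in $v$, so $w$ is trivial in $H_1(F;\Z/2)$.

The graph of $w$ is $2L$ copies of the complete graph, up to a bounded number of edges. So $w$ is filling. Moreover $|A|(2n-|A|)>2n-1$ when $2\leq|A|\leq2n-2$, so every such $(A,a)$ lengthens $w$ and its signed permutations. These signed permutations are thus the only shortest cyclic words in the orbit.

The runs of a single letter in $w$ of length greater than $2$ have lengths $4,6,8$, in this cyclic order. Hence $w$ is not a proper power. The order is reversed in $w^{-1}$, so $w^{-1}$ is not in the orbit.
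\end{proof}

\begin{proof}[Proof of Theorem \ref{mcg}]
Write $M=M_n=\Omega/F$, where $F$ acts on $S^4$ as a classical Schottky group and $\Omega$ is the complement of its Cantor limit set. For $u\neq1$, the manifold
\[
Z_u=(S^4\setminus\operatorname{Fix}(u))/\langle u\rangle
\]
is homeomorphic to $Z$, and contains $M_u$ as an open set with the same fundamental group. The end compactification of $\Omega$ is $S^4$. So a lift to $\Omega$ of a homeomorphism $\varphi$ of $M$ extends to $S^4$, and induces a homeomorphism $Z_u\to Z_{\varphi_*u}$.

Take $w$ from Lemma \ref{word}, and let $\mathcal O$ be the set of conjugacy classes of its images under automorphisms. Let $u$ represent a class in $\mathcal O$. Since $u$ is trivial in $H_1(M;\Z/2)$, all spin structures on $M$ pull back to the same one on $M_u$. It extends uniquely to $Z_u$.

Fix a smooth essential sphere $\Sigma_0$ and run the proof of Theorem \ref{general} with $w$ and $\Sigma_0$. The manifold $Z'$ there is $Z_w$, so we obtain a homeomorphism $Z_w\to Z$. Let $\mathfrak s$ be the resulting spin structure on $Z$. Call a homeomorphism $Z_u\to Z$ \textit{admissible} if it takes $u$ to the positive generator and the preferred spin structure to $\mathfrak s$. Admissible homeomorphisms exist, as we may compose with a reflection of both factors and with the Dehn twist. Use one to define $\kappa_u$. By Proposition \ref{kappa}(c), the difference
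\[
d_u(\Sigma,\Sigma')=\kappa_u(\Sigma')-\kappa_u(\Sigma)
\]
does not depend on this choice. The homeomorphisms $Z_u\to Z_{\varphi_*u}$ preserve admissibility. So $d_u$ depends only on the conjugacy class of $u$, and
\begin{equation}\label{natural}
d_{\varphi_*u}(\varphi(\Sigma),\varphi(\Sigma'))=d_u(\Sigma,\Sigma').
\end{equation}

For fixed $\Sigma$ and $\Sigma'$, only finitely many $d_u(\Sigma,\Sigma')$ are nonzero. To see this, consider the $n$ standard spheres dual to $x_1,\dots,x_n$. By compactness, there is a number $c$ such that a lift of $\Sigma$ or $\Sigma'$ to any cover meets at most $c$ lifts of standard spheres. The number of non-separating lifts of standard spheres in $M_u$ is the cyclic length of $u$. If it exceeds $2c$, one of them misses both $\widehat\Sigma$ and $\widehat\Sigma'$, and $d_u(\Sigma,\Sigma')=0$ by Proposition \ref{kappa}(a).

We may therefore define
\[
D(\Sigma,\Sigma')=\sum_{u\in\mathcal O}d_u(\Sigma,\Sigma')\in\Gamma/P.
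\]
It vanishes on joined spheres and satisfies $D(\Sigma,\Sigma')+D(\Sigma',\Sigma'')=D(\Sigma,\Sigma'')$. By \eqref{natural}, it is invariant under $\Homeo^+(M)$. The last two properties imply that
\[
K(\varphi)=D(\Sigma,\varphi(\Sigma))
\]
is independent of the essential sphere $\Sigma$ and is a homomorphism. It is isotopy invariant. If $\varphi$ is reducible, computing with a sphere whose class it preserves gives $K(\varphi)=0$.

Let $\varphi_\eta$ be $\eta$ implanted along $w$. By \eqref{shift}, $d_w(\Sigma_0,\varphi_\eta(\Sigma_0))=[\eta]$. Any other $u\in\mathcal O$ is not a proper power and is not conjugate to $w^{\pm1}$. So no nontrivial powers of $u$ and $w$ are conjugate, and the preimage of $\iota(V)$ in $M_u$ has no compact component. By Lemma \ref{lines}, $u$ contributes nothing. Thus $K(\varphi_\eta)=[\eta]$, and Proposition \ref{rank} gives an image of infinite rank.

Finally, capping off the boundary makes $K$ a homomorphism on the mapping class group of $M_n^\circ$, smooth or topological. Its image still has infinite rank, since the $\varphi_\eta$ are the identity on a ball. Classes coming from $M_{n-1}^\circ$ fix a non-separating sphere in the last summand, so $K$ vanishes on them. Hence $K$ factors through the cokernel of the stabilization map.
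\end{proof}

\end{document}
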